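\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\Reff}{R_{\mathrm{eff}}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Sharp laws for the range]{Sharp laws for the range of random walk on graphs with spectral dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the range $R_n$ of the simple random walk on a bounded degree graph whose return probabilities are uniformly of order $1/n$. With no further assumption, we prove that $R_n$ is almost surely asymptotic to an explicit additive functional $A_n$. We find the exact rate by proving two-sided moderate deviation bounds and both laws of the iterated logarithm for $R_n-A_n$. In particular, the factor $1/2$ in Okamura's almost sure lower bound can be removed. We also remove it for arbitrary Markov chains, under a decay condition on the transition probabilities which we show to be optimal. For non-reversible chains with only diagonal bounds, the factor $1/2$ is best possible.
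\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The range $R_n$ of a random walk counts the distinct sites seen in the first $n$ steps. On $\Z^2$, Dvoretzky and Erd\H{o}s \cite{DE} proved that $R_n\sim\pi n/\log n$ almost surely, and Le Gall \cite{L} showed that the fluctuations have order $n/(\log n)^2$. Bass and Kumagai \cite{BK} and Bass, Chen and Rosen \cite{BCR} obtained the laws of the iterated logarithm and the moderate deviations. These proofs rest on translation invariance.

Without homogeneity, laws of large numbers are known for classes of transient graphs \cite{O14,KuN,O26}. The borderline case of spectral dimension two was treated by Okamura \cite{O21}, whose results are, to our knowledge, the best available. His almost sure lower bound loses a factor $1/2$ unless volume growth and off-diagonal heat kernel conditions are added. Even then, the upper and lower bounds need not agree.

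Here we work under his diagonal condition alone. We identify the almost sure asymptotics of $R_n$ and show that the error has the same order as on $\Z^2$, in both directions. We do not identify the constants in the laws of the iterated logarithm, which are known on $\Z^2$ by \cite{BCR}.

The hardest step is to make the range unusually large. On $\Z^2$ one drives the walk along a straight line \cite{BK,BCR}. A diagonal bound supplies no such geometry. Instead we delete randomly chosen macroscopic loops from the path. The law of the new path has a controlled density, and a positive fraction of the long-range self-intersections disappears.

\subsection{Framework and main results}

All graphs are infinite, connected and simple, with bounded degrees. We write $(S_n,P^x)$ for the simple random walk on a graph $G$ or, where stated, for a Markov chain on a countable set. Put $S[a,b]:=\{S_a,\dots,S_b\}$, $R_n:=|S[0,n]|$, $T_x:=\inf\{k\ge1:S_k=x\}$, and
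\[ p_n(x,y):=P^x(S_n=y),\qquad g_n(x,y):=\sum_{k=0}^np_k(x,y),\qquad q_n(x):=P^x(T_x>n). \]
We abbreviate $g_n(x,x)$ to $g_n(x)$. Following \cite{O21}, let
\[ r_{\inf}:=\liminf_{n\to\infty}(\log n)\inf_xq_n(x),\qquad r_{\sup}:=\limsup_{n\to\infty}(\log n)\sup_xq_n(x), \]
and call $G$ {\it uniformly weakly recurrent} if there are $c,C>0$ with
\begin{equation}\label{uwr}
c\le n\,(p_n(x,x)+p_{n+1}(x,x))\le C\quad\text{for all $x$ and $n\ge1$}.
\end{equation}
By \cite[Theorem 1.3]{O21} and the remark following it, every Markov chain satisfying \eqref{uwr} obeys
\begin{equation}\label{old}
\frac{r_{\inf}}2\le\liminf_{n\to\infty}\frac{R_n}{n/\log n}\le\limsup_{n\to\infty}\frac{R_n}{n/\log n}\le r_{\sup},\quad P^x\text{-a.s.}
\end{equation}
In \cite[Theorems 1.4 and 1.5]{O21}, the factor $1/2$ is removed for Ahlfors regular graphs with sub-Gaussian upper bounds, and the two limits are shown to be non-random if sub-Gaussian lower bounds also hold.

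Our first result needs no geometry, no reversibility and no lower bound on $p_n$.

\begin{Thm}\label{Lower}
Suppose that a Markov chain on a countable set satisfies
\begin{equation}\label{decay}
\sup_{x,y}p_n(x,y)=o\left(\frac{\log n}{n\log\log n}\right).
\end{equation}
Then for every $x$, $\displaystyle\liminf_{n\to\infty}\frac{R_n}{n/\log n}\ge r_{\inf}$ holds $P^x$-a.s.
\end{Thm}

On a uniformly weakly recurrent graph the supremum in \eqref{decay} is $O(1/n)$, so the theorem applies. For such graphs much more is true. Let
\[ A_n:=\sum_{i=0}^n\frac1{g_n(S_i)},\qquad Z_n:=\frac{R_n-A_n}{n/(\log n)^2}. \]

\begin{Thm}[Strong law with exact rate]\label{Main}
Let $G$ be uniformly weakly recurrent. There are constants $c_{\inf},c_{\sup}\in[r_{\inf},r_{\sup}]$ and $\kappa_+,\kappa_-\in(0,\infty)$ such that for every $x$ the following hold $P^x$-a.s.\\
(i)
\[ \lim_{n\to\infty}\frac{R_n}{A_n}=1,\qquad\liminf_{n\to\infty}\frac{R_n}{n/\log n}=c_{\inf},\qquad\limsup_{n\to\infty}\frac{R_n}{n/\log n}=c_{\sup}. \]
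(ii)
\[ \limsup_{n\to\infty}\frac{Z_n}{\log\log\log n}=\kappa_+,\qquad\liminf_{n\to\infty}\frac{Z_n}{\log\log n}=-\kappa_-. \]
\end{Thm}

We deduce this from the following estimates.

\begin{Thm}[Moderate deviations]\label{MD}
Let $G$ be uniformly weakly recurrent. There are $c,C>0$ such that for all $x$, $n\ge3$ and $C\le s\le c\log n$,
\begin{gather}
e^{-Cs}\le P^x(Z_n\le-s)\le e^{-cs},\label{md-minus}\\
\exp(-e^{Cs})\le P^x(Z_n\ge s)\le\exp(-e^{cs}).\label{md-plus}
\end{gather}
\end{Thm}

The admissible values of $s$ run from the scale of the fluctuations up to the scale of $R_n$ itself. Along the way we prove the conjectures on intersections of ranges made in \cite{O21}; see Remark \ref{conj}.

Our last theorem shows that \eqref{decay} is optimal even for graphs, that \eqref{old} is optimal for general Markov chains, and that $A_n$ cannot be replaced by a deterministic sequence.

\begin{Thm}\label{Sharp}
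(i) There are a graph and a vertex $o$ such that \eqref{decay} holds with $O(\cdot)$ in place of $o(\cdot)$ and $r_{\inf}=\infty$, but $\liminf_nR_n/(n/\log n)<\infty$, $P^o$-a.s.\\
(ii) There is a random walk on $\Z$ satisfying \eqref{uwr} for which $r_{\inf}=r_{\sup}=1$ and $\liminf_nR_n/(n/\log n)=1/2$ a.s.\\
(iii) There are a uniformly weakly recurrent graph and a vertex $o$ such that the law of $R_n/(n/\log n)$ under $P^o$ converges to $\frac14\delta_\pi+\frac34\delta_{3\pi/2}$.
\end{Thm}

Section 2 proves Theorem \ref{Lower}, and Section 3 treats self-intersections. Sections 4 and 5 give the upper and lower bounds of Theorem \ref{MD}. Theorem \ref{Main} is derived in Section 6, and Section 7 contains the examples for Theorem \ref{Sharp}.

\section{Proof of Theorem \ref{Lower}}

From now on $(\F_n)$ is the natural filtration, $\theta_k$ is the time shift, and
\[ \rho_i:=\inf\{k\ge1:S_{i+k}=S_i\}. \]
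We may assume $r_{\inf}>0$. Fix $0<r<r_{\inf}$ and $0<\eps<1/5$, and set
\[ t:=\lceil\eps^{-4}\log\log n\rceil,\quad m:=\lfloor n/t\rfloor,\quad q:=r/\log n,\quad b:=mq/\eps. \]
For large $n$ we have $q_m(y)\ge q_n(y)\ge q$ for all $y$. By \eqref{decay}, we also have $P^y(S_i\in A)\le\eps$ whenever $|A|\le nq$ and $\eps m\le i\le m$. For such a set $A$, put $N_i:=|S[0,i]\setminus A|$. We claim that
\begin{equation}\label{gain}
E^y[\min(N_m,b)]\ge(1-3\eps)mq.
\end{equation}
This is clear if $P^y(N_m>b)\ge\eps$. Otherwise, consider the times $i\le m$ with $S_i\notin A$, $N_i\le b$ and $\rho_i>m$. The corresponding sites are distinct. If $i_*$ is the last such time, their number is at most $N_{i_*}\le\min(N_m,b)$. The Markov property now gives
\[ E^y[\min(N_m,b)]\ge q\sum_{\eps m\le i\le m}P^y(S_i\notin A,\ N_i\le b)\ge(1-\eps)(1-2\eps)mq, \]
which proves \eqref{gain}.

For $0\le j<t$, let $Y_j:=\min(R_{(j+1)m}-R_{jm},b)$ if $R_{jm}\le nq$, and $Y_j:=mq$ otherwise. Then $Y_j\in[0,b]$ and $E^x[Y_j\mid\F_{jm}]\ge(1-3\eps)mq$. If $n$ is large and $R_n\le(1-5\eps)nq$, then $\sum_jY_j\le R_n\le(1-4\eps)tmq$. By the Azuma--Hoeffding inequality,
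\[ P^x(R_n\le(1-5\eps)nq)\le\exp(-2\eps^4t)\le(\log n)^{-2}. \]
Apply the Borel--Cantelli lemma along $n=\lfloor(1+\eps)^k\rfloor$ and use the monotonicity of $R_n$. The lower limit is a.s.\ at least $r(1-5\eps)/(1+\eps)$. Let $\eps\downarrow0$ and $r\uparrow r_{\inf}$. \qed

\section{Self-intersections of the walk}

{\it In Sections 3--6, $G$ is uniformly weakly recurrent.} The positive constants $c,C$ depend only on $G$ and may change from line to line, and $\asymp$ means equality up to such factors. Put
\[ L_n:=\log(n+8),\qquad u_n:=n/L_n^2,\qquad D_n:=R_n-A_n,\qquad H_y:=\inf\{k\ge0:S_k=y\}. \]
The sequence $u_n$ is increasing. It suffices to prove Theorem \ref{MD} with $D_n/u_n$ in place of $Z_n$.

Let $\mu(x):=\deg(x)$. The transition operator $P$ is self-adjoint on $\ell^2(\mu)$, whose norm we denote by $\|\cdot\|$. With $e_x:=1_{\{x\}}/\mu(x)$ we have $P^ke_x=p_k(x,\cdot)/\mu$. There is a probability measure $\sigma_x$ on $[-1,1]$ such that $\mu(x)\langle e_x,P^ke_x\rangle=p_k(x,x)=\int\lambda^k\,d\sigma_x$.

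\begin{Lem}\label{basic}
For all $x,y$ and $0\le m\le n$ we have the following.\\
(i) $p_n(x,y)\le C/(n+1)$ and $\|P^nf\|_\infty\le C(n+1)^{-1/2}\|f\|$.\\
(ii) $g_n(x)\asymp L_n$ and $c\log\frac{n+1}{m+1}-C\le g_n(x)-g_m(x)\le C\log\frac{n+1}{m+1}$.\\
(iii) $0\le1/g_n(x)-q_n(x)\le CL_n^{-2}$ and $q_n(x)-q_{2n}(x)\le CL_n^{-2}$.\\
(iv) $\sum_{k=0}^n\big(L_k^{-2}+\|1/g_k-1/g_n\|_\infty\big)\le Cu_n$ if $n\ge1$.\\
(v) $P^x(H_y\le n)\le Cg_{2n}(x,y)/L_n$ and $E^x[R_n]\le C(n+1)/L_n$.
\end{Lem}

\begin{proof}
Since $\|P^ke_x\|^2=p_{2k}(x,x)/\mu(x)$, (i) follows from the Cauchy--Schwarz inequality. Summing \eqref{uwr} gives (ii). The last exit identity $\sum_{k=0}^np_k(x,x)q_{n-k}(x)=1$ gives $g_nq_n\le1$. At time $2n$ it gives
\[ 1\le g_n(x)q_n(x)+\frac C{n+1}\sum_{j<n}q_j(x)\le g_n(x)q_n(x)+\frac C{L_n}. \]
Together with (ii), this proves (iii). In (iv), the terms with $k\le\sqrt n$ are bounded, and the others are at most $CL_n^{-2}(1+\log\frac{n+1}{k+1})$. Finally, $g_{2n}(x,y)\ge P^x(H_y\le n)g_n(y)$, which gives (v).
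\end{proof}

By (iv) and monotonicity, $(k+1)\|1/g_k-1/g_n\|_\infty\le Cu_n$ for $k\le n$. Hence, for every path, $n\geq 1$ and $a+k\le n$,
\begin{equation}\label{determ}
|D_n-D_k\circ\theta_a|\le n-k+Cu_n,\qquad D_n\le D_k+D_{n-k}\circ\theta_k+Cu_n.
\end{equation}

The next lemma is a standard subadditivity argument; see \cite{C} for the case $F(A)=|A|$.

\begin{Lem}\label{subadd}
Let $F$ be an increasing subadditive function of finite vertex sets with $F(\emptyset)=0$. Let $a>0$ satisfy $\sup_xE^x[F(S[0,m])]\le a$. Then for all $x$ and integers $t\ge1$,
\[ E^x\big[e^{F(S[0,m])/(8a)}\big]\le2,\qquad P^x\big(F(S[0,tm])>16ta\big)\le e^{-t}. \]
\end{Lem}

\begin{proof}
Let $s\ge0$, and let $\tau$ be the first time with $F(S[0,\tau])>s$. On $\{\tau\le m\}$ we have $F(S[0,m])\le s+F(S[\tau,\tau+m])$. The strong Markov property and Markov's inequality give, inductively, $P^x(F(S[0,m])>2ka)\le2^{-k}$. This implies the first bound, as $e^{1/4}<4/3$. Splitting $[0,tm]$ into $t$ blocks bounds the second probability by $(2e^{-2})^t$.
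\end{proof}

The key quantity is $U_m(A):=\sup_zE^z|A\cap S[0,m]|$, which is increasing and subadditive in $A$.

\begin{Lem}\label{potential}
$E^x[U_m(S[0,m])]\le Cu_m$ for all $x$ and $m\ge1$.
\end{Lem}

\begin{proof}
Let $A=S[0,m]$. By Lemma \ref{basic} (v) and (i),
\[ U_m(A)\le\frac C{L_m}\sum_{k=0}^{2m}\|P^k1_A\|_\infty\le\frac C{L_m}\sum_{j=0}^m\frac{\|P^j1_A\|}{\sqrt{j+1}}. \]
We have $\|P^j1_A\|^2=\sum_{y,z\in A}\mu(z)p_{2j}(z,y)$, and the summand is symmetric. Considering which of $y,z$ is visited first, we get for $j\le m$
\begin{align*}
E^x\|P^j1_A\|^2&\le C\sum_{y,z}P^x(H_y\le m)P^y(H_z\le m)p_{2j}(z,y)\\
&\le\frac C{L_m}\sum_yP^x(H_y\le m)\sum_{i=0}^{2m}p_{i+2j}(y,y)\le\frac{Cm}{L_m^2}\log\frac{6m}{j+1}.
\end{align*}
It remains to note that $\sum_{j=0}^m\big(\frac m{j+1}\log\frac{6m}{j+1}\big)^{1/2}\le Cm$.
\end{proof}

\begin{Prop}\label{intersect}
For all $x$, $n\ge1$ and $0\le k\le n$,
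\[ E^x\big[\exp\big(c\,|S[0,k]\cap S[k,k+2n]|/u_n\big)\big]\le2. \]
\end{Prop}

\begin{proof}
Denote the cardinality by $I$. Let $1\le t\le\sqrt n$ be an integer and $m=\lceil n/t\rceil$, so that $tu_m\le Cu_n$. By Lemmas \ref{subadd} and \ref{potential}, $U_m(S[0,k])\le Ctu_m$ outside an event of probability $e^{-t}$. Given $\F_k$, apply Lemma \ref{subadd} to $F(A)=|S[0,k]\cap A|$. It shows that $I\le32tU_m(S[0,k])$ outside an event of probability $e^{-2t}$. Thus $P^x(I>Ctu_n)\le2e^{-t}$. For $t>\sqrt n$ this is trivial, since $I\le n+1$. Integrating the tail completes the proof.
\end{proof}

\begin{Rem}\label{conj}
In particular $E^x|S[0,n]\cap S[n,2n]|^p\le p!\,(Cn/(\log n)^2)^p$ for all integers $p\ge1$ and $n\ge2$. The same proof applies to two independent walks. This proves the conjectures stated in \cite{O21} after Proposition 3.2, in Remark 3.4 (i) and after Proposition A.2, without the geometric assumptions made there.
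\end{Rem}

\section{Proof of the upper bounds in Theorem \ref{MD}}

We follow the dyadic method of \cite{L,BK,BCR}, but decompose according to return times and center each term by its conditional mean. Let $\|X\|_e:=\inf\{a>0:E^x[e^{|X|/a}]\le2\}$, which is a norm. For a function $w$ on the vertices, write $w(A):=\sum_{y\in A}w(y)$.

\begin{Prop}\label{weighted}
For all $x$, $n\ge1$ and $w:V(G)\to[0,1]$,
\[ \Big\|w(S[0,n])-\sum_{i=0}^n\frac{w(S_i)}{g_n(S_i)}\Big\|_e\le Cu_n. \]
\end{Prop}

\begin{proof}
Let $m$ run over the powers $1,2,4,\dots$ smaller than $n$. Set
\[ \eta_{i,m}:=w(S_i)1_{\{m<\rho_i\le\min(2m,n-i)\}},\quad\bar\eta_{i,m}:=E^x[\eta_{i,m}\mid\F_i],\quad W_m:=\sum_{i=0}^n(\bar\eta_{i,m}-\eta_{i,m}). \]
Counting each site at its last visit, and using $\rho_i\ge2$, we get
\begin{equation}\label{decomp}
w(S[0,n])=\sum_{i=0}^nw(S_i)q_{n-i}(S_i)+\sum_mW_m.
\end{equation}
By Lemma \ref{basic} (iii) and (iv), replacing $q_{n-i}$ by $1/g_n$ changes the first sum by at most $Cu_n$. Moreover $0\le\bar\eta_{i,m}\le CL_m^{-2}$.

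Fix $m$, and let $X_b$ be the part of $W_m$ with $bm\le i<(b+1)m$. There are at most $2n/m$ such blocks. The variable $X_b$ is $\F_{(b+3)m}$-measurable, and $E^x[X_b\mid\F_{bm}]=0$. Within a block, the sites $S_i$ with $\eta_{i,m}\ne0$ are distinct and lie in
\[ S[bm,(b+1)m]\cap S[(b+1)m,(b+3)m]. \]
Proposition \ref{intersect} therefore gives $E^x[e^{c|X_b|/u_m}\mid\F_{bm}]\le C$. By Taylor expansion,
\[ E^x[e^{zX_b/u_m}\mid\F_{bm}]\le e^{Cz^2},\qquad|z|\le c. \]
Iterate this within each residue class of $b$ modulo $3$, with $z=\pm c\sqrt{m/n}$. Since $L_n/L_m\le1+\log(n/m)$, we obtain
\begin{equation}\label{scale}
\|W_m\|_e\le Cu_m\sqrt{n/m}\le Cu_n(m/n)^{1/4}.
\end{equation}
Summing over $m$ proves the proposition.
\end{proof}

Now take $w=1$. The proposition gives the upper bound in \eqref{md-minus}. Next let $2\le t\le\sqrt n$. For each of the $O(\log t)$ scales $m\ge n/t$ we have $W_m\le\sum_i\bar\eta_{i,m}\le Cu_n$. By \eqref{scale}, the sum of the remaining $W_m$ has norm at most $Ct^{-1/4}u_n$. Hence \eqref{decomp} yields
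\[ P^x(D_n\ge Cu_n\log t)\le2\exp(-ct^{1/4}). \]
Choosing $t=e^{s/C}$ gives the upper bound in \eqref{md-plus}. \qed

\section{Proof of the lower bounds in Theorem \ref{MD}}

Both bounds come from a change of measure. Let $\nu$ be an initial distribution, and let $Q$ be a probability measure on paths of length $k\geq 1$ with $Q\le KP^\nu$. Then for $a>0$ and either sign,
\begin{equation}\label{change}
E_Q[\pm D_k]\ge2a\quad\Longrightarrow\quad P^\nu(\pm D_k\ge a)\ge c\Big(\frac a{Ku_k}\Big)^2.
\end{equation}
Indeed, $a\le KE^\nu[|D_k|;\pm D_k\ge a]$, and $E^\nu[D_k^2]\le Cu_k^2$ by Proposition \ref{weighted}.

\subsection{Confinement}

Let $\mathcal E(f):=\langle f,(1-P)f\rangle$. For even $m\ge2$ put
\[ f_{x,m}:=\big(p_m(x,\cdot)+p_{m+1}(x,\cdot)\big)/\mu. \]
On any graph,
\begin{equation}\label{energy}
\sum_yf_{x,m}(y)\mu(y)=2,\qquad\mathcal E(f_{x,m})\le2\int\lambda^{2m}(1-\lambda^2)\,d\sigma_x\le\frac4mp_m(x,x).
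\end{equation}
The link between diagonal lower bounds and Dirichlet eigenvalues used in the next lemma is classical; compare \cite{CG}.

\begin{Lem}\label{trap}
For every $x$ and every large even $m$, there is a set $B$ with $|B|\asymp m$ on which $f_{x,m}\ge c/m$, and a function $\phi\ge0$ with support $B$, such that $\|\phi\|=1$, $\phi^2\le C/m$, and $P\phi=\Lambda\phi$ on $B$ for some $\Lambda\ge1-C/m$.
\end{Lem}

\begin{proof}
Write $f=f_{x,m}$. Since $p_{2m+1}(x,x)\le p_{2m}(x,x)$, \eqref{uwr} gives $\|f\|^2\ge c/m$. Let $f':=(f-\eps/m)_+$. For a small constant $\eps$,
\[ \|f'\|^2\ge\|f\|^2-4\eps/m\ge c/m,\qquad\mathcal E(f')\le\mathcal E(f)\le C/m^2. \]
So the restriction of $P$ to $\{f>\eps/m\}$, a set of at most $2m/\eps$ points, has top eigenvalue $\Lambda\ge1-C/m$. Let $\phi\ge0$ be a normalized eigenfunction and $B$ its support. Then $\phi\le\Lambda^{-m}P^m\phi\le Cm^{-1/2}$, which also forces $|B|\ge cm$.
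\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{md-minus}]
Let $t$ be an integer with $C\le t\le c\log n$, where $C$ is large and $c$ is small. Let $m$ be the largest even integer with $(t+1)m+1\le n$. Take $B,\phi,\Lambda$ from Lemma \ref{trap}, and put $\nu:=\mu|_B/\mu(B)$. Let $Q$ be the law of the stationary reversible chain on $B$ with kernel $p_1(y,z)\phi(z)/(\Lambda\phi(y))$ and marginal $\phi^2\mu$. It gives a path $(y_0,\dots,y_k)$ in $B$ the mass
\[ \Lambda^{-k}\phi(y_0)\phi(y_k)\mu(y_0)\prod_{i<k}p_1(y_i,y_{i+1}). \]
Thus $Q\le Ce^{Ck/m}P^\nu$ on $\F_k$. In particular $E_Q|D_m|\le Cu_m$ and $E_Q[R_m]\asymp m/L_m$. So the average $\bar a$ over $y\in B$ of $a_y:=Q(H_y\le m)$ satisfies $\bar a\asymp1/L_m$, and $t\bar a\le1$.

We have $Q(H_y>k)=\langle1,Q_y^k1\rangle_{\phi^2\mu}$ for $k\ge1$, where $Q_y$ is the self-adjoint transition operator killed at $y$. As $m$ is even, the spectral theorem and Jensen's inequality give $Q(H_y>tm)\ge(1-a_y)^t$. By concavity,
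\[ E_Q[R_{tm}]\le|B|\big(1-(1-\bar a)^t\big)\le|B|\Big(t\bar a-\frac{t^2\bar a^2}6\Big)\le tE_Q[R_m]-ct^2u_m. \]
Stationarity and Lemma \ref{basic} (ii) give $E_Q[A_{tm}]\ge tE_Q[A_m]-Ctu_m\log t$. Since $t$ is large and $tu_m\asymp u_n$, there is a constant $c_1>0$ with $E_Q[D_{tm}]\le-2c_1tu_n$. By \eqref{change},
\[ P^\nu(D_{tm}\le-c_1tu_n)\ge e^{-Ct}. \]
Since $p_m(x,\cdot)+p_{m+1}(x,\cdot)\ge c\nu$, there is $k\in\{m,m+1\}$ such that
\[ P^x(D_{tm}\circ\theta_k\le-c_1tu_n)\ge e^{-Ct}. \]
We have $0\le n-k-tm\le2t+2$, so \eqref{determ} gives $D_n\le D_k+D_{tm}\circ\theta_k+Cu_n$. Also $P^x(D_k>su_n)\le2e^{-cst}$ by Proposition \ref{weighted}. With $t=\lceil3s/c_1\rceil$ and $s$ large, we conclude that
\[ P^x(D_n\le-su_n)\ge e^{-Ct}-2e^{-cst}\ge\tfrac12e^{-Ct}. \qedhere \]
\end{proof}

\subsection{Deletion of loops}

In this subsection $t$ is an integer with $C\le t\le n^c$, where $C$ is large and $c$ is small. Let $m:=\lfloor n/(7t)\rfloor$ and $M:=6m$. Then $L_m\asymp L_n$ and $tu_m\asymp u_n$.

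Run the walk for $M+\xi$ steps, where $\xi$ is independent of the walk and uniform on $\{0,1\}$. The extra step deals with parity. Let $I$ be the number of pairs
\[ (i,j)\in[0,m]\times[4m,5m]\quad\text{with }S_i=S_j. \]
Using independent randomness, select at most one such pair, each with probability $1/\max(I,m)$. If $(i,j)$ is selected, delete the loop between times $i$ and $j$. Call the resulting path $\gamma$, its length $|\gamma|$, and its vertex set $\Gamma$. The endpoints are unchanged, and $m\le|\gamma|\le M+1$.

\begin{Lem}\label{block}
(i) There are numbers $\alpha_k\geq0$ with $\sum_k\alpha_k\le C$ such that $P^v(\gamma=\omega)\le\alpha_kP^v((S_0,\dots,S_k)=\omega)$ for every $v$ and every path $\omega$ of length $k$.\\
(ii) For every $v$ and $w:V(G)\to[0,1]$,
\[ E^v\Big|w(\Gamma)-\sum_{i=0}^{|\gamma|}\frac{w(\gamma(i))}{g_M(\gamma(i))}\Big|\le Cu_m. \]
(iii) There is $\kappa\in(0,1)$, depending only on $G$, such that for every $y$,
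\[ \sum_v\mu(v)P^v(y\in\Gamma)\le(1-\kappa)\frac{\mu(y)M}{g_M(y)}. \]
\end{Lem}

\begin{proof}
(i) If nothing is deleted, then $k\in\{M,M+1\}$. Otherwise the original path arises from $\omega$ by inserting a loop of length $M+\xi-k\ge3m$ at one of $m+1$ times. At each time these loops have total probability at most $C/m$, and the selection probability is at most $1/m$. So we may take $\alpha_k=1_{\{k\ge M\}}+C/m$ for $m\le k\le M+1$, and $\alpha_k=0$ otherwise.

(ii) This follows from (i) and Proposition \ref{weighted}, because $|1/g_k-1/g_M|\le CL_m^{-2}$ for these $k$.

(iii) Let $P^\mu:=\sum_v\mu(v)P^v$. Reversing paths gives $P^\mu(H_y=k)=\mu(y)q_k(y)$. Hence, by Lemma \ref{basic},
\begin{equation}\label{full}
P^\mu(H_y\le M+1)\le\frac{\mu(y)M}{g_M(y)}+Cu_m.
\end{equation}
Let $N$ count the visits to $y$ during $[2m,3m]$, and let $\mathcal D$ be the event that a loop is deleted. Fix $k\in[2m,3m]$ and condition $P^\mu$ on $\{S_k=y\}$, an event of mass $\mu(y)$. The past and the future are then independent walks from $y$. So the conditional mean of $I$ is at least
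\[ c\sum_{i=0}^m\sum_{j=4m}^{5m}p_{j-i}(y,y)\ge cm. \]
For every $v$ we have $\sum_zg_M(v,z)^2\le C\sum_{i,j\le M}p_{i+j}(v,v)\le Cm$. So the conditional second moment of $I$ is at most
\[ \sum_{z,z'}\big(g_M(y,z)g_M(z,z')+g_M(y,z')g_M(z',z)\big)^2\le Cm^2. \]
Given the path, $\mathcal D$ has probability $\min(I/m,1)$. The Paley--Zygmund inequality thus gives $P^\mu(S_k=y,\mathcal D)\ge c$. Hence $E^\mu[N;\mathcal D]\ge cm$. Also $E^\mu[N^2]\le2(m+1)\mu(y)g_m(y)$, so by the Cauchy--Schwarz inequality,
\[ P^\mu(N>0,\ \mathcal D)\ge cm/L_m. \]
On this event, $y\in\Gamma$ is possible only if $H_y\le3m$ and $y\in S[H_y+m,H_y+M+1]$. By \eqref{full},
\[ P^y(y\in S[m,M+1])\le\frac CmP^\mu(H_y\le M+1)\le\frac C{L_m}, \]
so this possibility has $P^\mu$-mass at most $Cu_m$. We conclude that
\[ P^\mu(y\in\Gamma)\le\frac{\mu(y)M}{g_M(y)}-\frac{cm}{L_m}+Cu_m, \]
which gives (iii) since $m$ is large.
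\end{proof}

We need a substitute for continuity of the heat kernel. The operator $T:=P^M(1+P)/2$ describes the endpoint of $\gamma$, and it is positive semidefinite. Define
\[ \psi(y):=\Big(M\sum_{j=1}^tT^j\Big)^{1/2}e_y\in\ell^2(\mu),\qquad\Phi(y):=\|\psi(y)\|^2. \]
Then
\begin{equation}\label{gram}
M\sum_{j=1}^tT^j(z,v)=\mu(v)\langle\psi(z),\psi(v)\rangle.
\end{equation}

\begin{Lem}\label{hilbert}
For all $y$ and $k\le5M$ we have the following.\\
(i) $\mu(y)\Phi(y)\le g_n(y)-g_M(y)+C\le C\log t$.\\
(ii) $E^y[(\diam\psi(S[0,k]))^2]\le C+32\,(E^y[\Phi(S_k)]-\Phi(y))$.
\end{Lem}

\begin{proof}
Let $\tau(\lambda):=\lambda^M(1+\lambda)/2$.

(i) We have $\tau^j\le\lambda^{jM}(1+\lambda)/2$, and $\lambda^{2i}(1+\lambda)$ is non-increasing in $i$. Therefore $MT^j(y,y)\le\sum_{i=(j-1)M}^{jM-1}p_i(y,y)$. Sum over $2\le j\le t$ and use $MT(y,y)\le C$.

(ii) Let $l\le10M$. For $\lambda\ge0$ we have $1-\lambda^l\le10(1-\tau)$, and for $\lambda<0$ we have $\tau\le1/2$. In both cases $|1-\lambda^l|\sum_{j=1}^t\tau^j\le10\tau$. Hence
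\[ M\int|1-\lambda^l|\sum_{j=1}^t\tau^j\,d\sigma_z\le10Mp_M(z,z)\le C. \]
It follows that, for all $z$ and $l\le5M$,
\[ \|P^l\psi(z)-\psi(z)\|\le C,\qquad\|P^l\psi(z)\|^2\ge\Phi(z)-C. \]
Since $E^z[e_{S_l}]=P^le_z$, the martingale $N_i:=E^y[\psi(S_k)\mid\F_i]$ equals $P^{k-i}\psi(S_i)$. Thus
\begin{gather*}
\diam\psi(S[0,k])\le C+2\max_{i\le k}\|N_i-N_0\|,\\
E^y\|N_k-N_0\|^2\le E^y[\Phi(S_k)]-\Phi(y)+C.
\end{gather*}
Doob's inequality gives (ii).
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{md-plus}]
Let $n_0=0$ and $n_b=n_{b-1}+M+\xi_b$, where the $\xi_b$ are independent copies of $\xi$, independent of the walk. For $1\le b\le t$, apply the deletion procedure on $[n_{b-1},n_b]$, obtaining $\gamma_b$ and $\Gamma_b$. Note that $n_t\le n$. Concatenate $\gamma_1,\dots,\gamma_t$ and $(S_k)_{k\ge n_t}$, and let $Q$ be the law of the first $n$ steps of this path. Lemma \ref{block} (i) and a sum over the lengths give $Q\le e^{Ct}P^x$. We will show that
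\begin{equation}\label{goal}
E_Q[D_n]\ge cu_n\log t.
\end{equation}
Then \eqref{change}, with $t=\lceil e^{Cs}\rceil$, finishes the proof.

By Propositions \ref{intersect} and \ref{weighted}, the final unmodified piece and its intersection with $S[0,n_t]$ cost at most $Cu_n$ in expectation. Thus
\[ E_Q[D_n]\ge E^x\Big[\sum_b|\Gamma_b|-\sum_{b<b'}|\Gamma_b\cap\Gamma_{b'}|-\sum_b\sum_{i=0}^{|\gamma_b|}\frac1{g_n(\gamma_b(i))}\Big]-Cu_n. \]
Let $w:=1-g_M/g_n$. Apply Lemma \ref{block} (ii) with the weight $1-w$ to the last sum, and Proposition \ref{intersect} to the terms with $b'=b+1$. This gives
\begin{equation}\label{reduce}
E_Q[D_n]\ge\sum_{b=1}^tE^x\Big[w(\Gamma_b)-\sum_{b'=b+2}^t|\Gamma_b\cap\Gamma_{b'}|\Big]-Cu_n.
\end{equation}

Condition on the first $b$ blocks. Let $z=S_{n_b}$ and $y\in\Gamma_b$. By \eqref{gram}, the expected number of $b'\ge b+2$ with $y\in\Gamma_{b'}$ is at most
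\begin{equation}\label{future}
\frac1M\sum_v\langle\psi(z),\psi(v)\rangle\,\mu(v)P^v(y\in\Gamma).
\end{equation}
If the inner product is replaced by $\Phi(y)$, Lemmas \ref{block} (iii) and \ref{hilbert} (i) bound this by
\[ (1-\kappa)\frac{g_n(y)}{g_M(y)}w(y)+\frac C{L_m}\le\Big(1-\frac\kappa2\Big)w(y)+\frac C{L_m}. \]
Here we used $g_n/g_M\le1+C\log t/\log n$ and $t\le n^c$ with $c$ small. To bound the error of the replacement, note that
\begin{gather*}
|\langle\psi(z),\psi(v)\rangle-\Phi(y)|\le C\sqrt{\log t}\,\big(\|\psi(z)-\psi(y)\|+\|\psi(v)-\psi(y)\|\big),\\
\mu(v)P^v(y\in\Gamma)\le Cg_{2M+2}(y,v)/L_m.
\end{gather*}
So the error in \eqref{future} is at most
\[ \frac{C\sqrt{\log t}}{L_m}\big(\|\psi(z)-\psi(y)\|+\delta(y)\big),\qquad\delta(y):=E^y[\diam\psi(S[0,2M+2])]. \]

Put $B_b:=S[n_{b-1},n_b]\supset\Gamma_b$ and $O_b:=\diam\psi(S[n_{b-1},n_{b+3}])$. Condition on all the $\xi_j$, and use the strong Markov property at the first visit to $y$ in block $b$. We find
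\[ E^x\sum_{y\in B_b}\big(\|\psi(S_{n_b})-\psi(y)\|+\delta(y)\big)\le2E^x[|B_b|O_b]. \]
Lemma \ref{subadd} gives $E^x|B_b|^2\le Cm^2/L_m^2$. The bounds from Lemma \ref{hilbert} (ii) telescope:
\[ \sum_{b=1}^tE^x[O_b^2]\le Ct+128\sup\Phi\le Ct. \]
By the Cauchy--Schwarz inequality, the total error over all $b$ and $y\in\Gamma_b$ has expectation at most $Ctu_m\sqrt{\log t}$. Now \eqref{reduce} becomes
\[ E_Q[D_n]\ge\frac\kappa2\sum_{b=1}^tE^x[w(\Gamma_b)]-Cu_n\sqrt{\log t}. \]
Finally, $w\ge c\log t/L_n$ by Lemma \ref{basic} (ii), and $E^x|\Gamma_b|\ge cm/L_m$ by Lemma \ref{block} (ii). Since $t$ is large, \eqref{goal} follows.
\end{proof}

\section{Proof of Theorem \ref{Main}}

By \eqref{determ} and $|R_n-R_{n-1}\circ\theta_1|\le1$, the four upper and lower limits in the theorem are shift invariant. For a shift invariant event, its $P^x$-probability is a bounded harmonic function of $x$. It is constant because $G$ is recurrent, and it equals $0$ or $1$ by L\'evy's zero-one law. Hence the four limits are constants, possibly infinite, which do not depend on $x$.

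Let $n_k=\lfloor\exp(k^{1/3})\rfloor$. If $K$ is large, Theorem \ref{MD} shows that
\[ \sum_k\big(P^x(Z_{n_k}\le-K\log\log n_k)+P^x(Z_{n_k}\ge K\log\log\log n_k)\big)<\infty. \]
For $n_k\le n\le n_{k+1}$ we have $n-n_k\le Cu_n$, so $|D_n-D_{n_k}|\le Cu_n$ by \eqref{determ}. The Borel--Cantelli lemma gives $\kappa_\pm<\infty$.

Next let $N_k=k^{3k}$ and $Z_k':=Z_{N_k-N_{k-1}}\circ\theta_{N_{k-1}}$. If $\eps$ is small, Theorem \ref{MD} shows that for large $k$ each of the events
\[ \{Z_k'\le-\eps\log\log N_k\},\qquad\{Z_k'\ge\eps\log\log\log N_k\} \]
has conditional probability at least $1/k$ given $\F_{N_{k-1}}$. By the conditional Borel--Cantelli lemma, both occur infinitely often. Since $N_{k-1}=o(u_{N_k})$, \eqref{determ} gives $\kappa_\pm\ge\eps$. This proves (ii).

By Lemma \ref{basic}, $A_n\asymp n/\log n$ and
\[ (n+1)\inf_xq_n(x)\le A_n\le(n+1)\sup_xq_n(x)+Cu_n. \]
So (i) follows from (ii). \qed

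\section{Examples}

The three subsections prove the three parts of Theorem \ref{Sharp}.

\subsection{A graph at the threshold}

Let $\ell_k:=\lceil(k+2)/\log(k+2)\rceil$ and $v_k:=8^k\ell_k$ for $k\ge1$. Then $3\le\ell_k\le\ell_{k+1}\le4\ell_k/3$. In the binary tree with root $o$, replace each edge between depths $k-1$ and $k$ by a path of length $\ell_k$, called a segment of level $k$. To each interior vertex of this segment, glue a cube $\{0,\dots,2^k\}^3\subset\Z^3$ at a corner, and give the cube level $k$. We call the original vertices branch points. Effective resistances $\Reff$ between vertices of a three-dimensional cube are bounded by an absolute constant \cite[Chapter 2]{LP}.

Suppose that a finite set $\Omega\ni x$ contains no whole cube of level at least $j$. We claim that
\begin{equation}\label{resist}
\Reff(x,\Omega^c)\le C\ell_j.
\end{equation}
If $x$ is in or adjacent to such a cube, the resistance is bounded. Otherwise send a unit flow from $x$ to the deeper end of its segment, and split it evenly at the branch points down to depth $j$. This has energy at most $C\ell_j$. From each branch point reached, send the flow to a point of $\Omega^c$ in an adjacent cube. The additional energy is bounded, so Thomson's principle gives \eqref{resist}.

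Apply \eqref{resist} to the ball $\Omega$ of radius $n$ about $x$, with $j=\lceil\log_2n\rceil$. We get
\[ q_n(x)\ge\frac1{\mu(x)\Reff(x,\Omega^c)}\ge\frac{c\log\log n}{\log n}, \]
so $r_{\inf}=\infty$. For the heat kernel we argue as in \cite{BCK}. Let $m$ be large and even, $a:=f_{x,m}(x)$ and $\Omega:=\{f_{x,m}>a/2\}$. If $a\ge1/m$, then $|\Omega|\le4m$. By \eqref{energy} and \eqref{resist},
\[ \frac{a^2}4\le\Reff(x,\Omega^c)\,\mathcal E(f_{x,m})\le\frac{C\log m}{\log\log m}\cdot\frac am. \]
So in all cases $p_m(x,x)\le C\log m/(m\log\log m)$. The Cauchy--Schwarz inequality extends this to $\sup_{x,y}p_n(x,y)$.

Let $\tau_k$ be the hitting time of the branch points of depth $k$. From a branch point, the next distinct branch point visited is deeper with probability at least $3/5$. So the expected number of segments of each level that are ever entered is bounded, and $E^o[R_{\tau_k}]\le Cv_k$. By Fatou's lemma, $\liminf_NN^{-1}\sum_{k\le N}R_{\tau_k}/v_k<\infty$ a.s. Hence there is a.s.\ an integer $K$ such that, for infinitely many $N$, at least half of the $k\le N$ satisfy $R_{\tau_k}\le Kv_k$. For this $K$,
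\begin{equation}\label{diverge}
\sum_kk^{-1/2}1_{\{R_{\tau_k}\le Kv_k\}}=\infty.
\end{equation}

Let $z$ be a branch point of large depth $k$. Let $\Omega_z$ be its component after the three neighboring branch points are removed, and let $\zeta$ be the exit time of $\Omega_z$. Then $|\Omega_z|\asymp v_k$. The function $h(y):=P^y(H_z<\zeta)$ is linear on the segments and constant on the cubes. Put $F(y):=E^y[\sum_{i<\zeta}h(S_i)]$. Then
\[ F\ge F(z)h,\qquad F(z)=\Reff(z,\Omega_z^c)\|h\|^2\ge c\ell_kv_k, \]
and $\max F\le\sum_{y\in\Omega_z}\mu(y)\Reff(y,\Omega_z^c)\le C\ell_kv_k$. On $\Omega_z$ we have $PF=F-h\ge(1-1/F(z))F$. Therefore
\[ P^z(\zeta>n)\ge c\,(1-1/F(z))^n. \]
For $n_k:=\lfloor\eps kv_k\rfloor$ with $\eps$ small, this gives $P^z(\zeta>n_k)\ge ck^{-1/2}$.

For each integer $K$, apply the conditional Borel--Cantelli lemma in the filtration $(\F_{\tau_k})$. By \eqref{diverge}, there are a.s.\ some $K$ and infinitely many $k$ such that $R_{\tau_k}\le Kv_k$ and the walk stays in $\Omega_{S_{\tau_k}}$ for the next $n_k$ steps. For these $k$,
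\[ R_{n_k}\le(K+C)v_k\le C(K+1)\,n_k/\log n_k. \]
This proves (i). \qed

\subsection{A walk which retraces its path}

Let the steps of a walk on $\Z$ have the law
\[ P(X=-k)=\frac1{(k\log k)^2}\quad(k\ge k_0),\qquad P(X=1)=\sum_{k\ge k_0}\frac1{k(\log k)^2}, \]
with the remaining mass at $0$. We take $k_0$ so large that this mass is positive. Then $E[X]=0$. Put $a_n:=n/(\log n)^2$ and $b_n:=nE[X;|X|\le a_n]\sim n/\log n$. For this law, Berger's local large deviation theorem \cite[Theorem 2.4]{Be} states that
\[ P^0(S_n-\lfloor b_n\rfloor=-k)\sim\frac n{(k\log k)^2}\qquad\text{as }n\to\infty,\ k/a_n\to\infty. \]
Taking $k=\lfloor b_n\rfloor$ gives $p_n(0,0)\sim1/n$, so \eqref{uwr} holds. The proof of Lemma \ref{basic} (iii) uses only \eqref{uwr}, and it gives $r_{\inf}=r_{\sup}=1$. By \eqref{old}, it remains to bound the lower limit from above by $1/2$.

Fix a small $\eps>0$ and write $\beta=n/\log n$. With probability tending to one, none of the first $2n$ steps is below $-n/(\log n)^{3/2}$. The steps truncated at this level have mean $(1+o(1))/\log n$ and variance $o(\beta^2/n)$. Kolmogorov's inequality gives
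\begin{equation}\label{tube}
P^0\Big(\max_{k\le2n}|S_k-k/\log n|\le\eps\beta\Big)\to1.
\end{equation}
For $n\le j\le(1+\eps)n$, consider the event
\[ \max_{k\le j}\Big|S_k-\frac k{\log n}\Big|\le\eps\beta,\quad|S_{j+1}|\le\eps\beta,\quad\max_{k\le n}\Big|S_{j+1+k}-S_{j+1}-\frac k{\log n}\Big|\le\eps\beta. \]
These events are disjoint, because $j+1$ is the first exit time of the tube in \eqref{tube}. Each has probability at least $c\eps\beta/(\beta\log\beta)^2\ge c\eps/(n\log n)$. So their union $\mathcal U_n$ has probability at least $c\eps^2/\log n$. It depends on at most $3n$ steps, and on it $R_{2n}\le(1+4\eps)\beta+1$.

Take $n=K^i$ with an integer $K>5/\eps$, and apply $\mathcal U_n$ to the increments after time $\lfloor\eps n\rfloor$. These events are independent and their probabilities are not summable, so infinitely many occur. By \eqref{old}, $R_{\lfloor\eps n\rfloor}\le2\eps\beta$ eventually. Thus $R_{2n}\le(1+7\eps)n/\log n$ infinitely often. Letting $\eps\downarrow0$ proves (ii). \qed

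\subsection{Two lattices with a common vertex}

Let $G_1=\Z^2$, and let $G_2$ be $\Z^2$ with all diagonal edges added. Identify their origins to form $G$, and call this vertex $o$. The two-dimensional isoperimetric inequality passes from the $G_i$ to $G$. Hence $p_n(x,y)\le Cn^{-1}\exp(-c\,d(x,y)^2/n)$, where $d$ is the graph distance \cite[Corollary 14.5 and Theorem 14.12]{W}. Since volumes grow quadratically, $S_n$ lies in a fixed set of size $Cn$ with probability at least $1/2$. The Cauchy--Schwarz inequality gives $p_{2n}(x,x)\ge c/n$. So $G$ is uniformly weakly recurrent.

By the local central limit theorem and Lemma \ref{basic} (iii), $q_k\sim r_i/\log k$ on $G_i$, with $r_1=\pi$ and $r_2=3\pi/2$. The excursions from $o$ into $G_i$ concatenate to a simple random walk on $G_i$. By Theorem \ref{Main}, its range after $k$ steps is asymptotic to $r_ik/\log k$.

An excursion is longer than $k$ and lies in $G_1$ with probability $\sim r_1/(3\log k)$. For $G_2$ this probability is $\sim2r_2/(3\log k)$, which is three times as large. Consider the first excursion longer than $n/(\log n)^4$. Its index has mean $O(\log n)$. So, with probability tending to one, it starts before time $n/(\log n)^2$ and is longer than $n$. If it lies in $G_i$, then $R_n=(r_i+o(1))n/\log n$. It lies in $G_1$ with probability tending to $1/4$. This proves (iii). \qed

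\begin{thebibliography}{BCR}
\bibitem[BCK]{BCK} M. T. Barlow, T. Coulhon and T. Kumagai, Characterization of sub-Gaussian heat kernel estimates on strongly recurrent graphs, Comm. Pure Appl. Math. 58 (2005).
\bibitem[BCR]{BCR} R. F. Bass, X. Chen and J. Rosen, Moderate deviations for the range of planar random walks, Mem. Amer. Math. Soc. 198 (2009).
\bibitem[BK]{BK} R. F. Bass and T. Kumagai, Laws of the iterated logarithm for the range of random walks in two and three dimensions, Ann. Probab. 30 (2002).
\bibitem[Be]{Be} Q. Berger, Notes on random walks in the Cauchy domain of attraction, Probab. Theory Related Fields 175 (2019); arXiv:1706.07924.
\bibitem[C]{C} X. Chen, Moderate deviations and law of the iterated logarithm for intersections of the ranges of random walks, Ann. Probab. 33 (2005).
\bibitem[CG]{CG} T. Coulhon and A. Grigor'yan, On-diagonal lower bounds for heat kernels and Markov chains, Duke Math. J. 89 (1997).
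\bibitem[DE]{DE} A. Dvoretzky and P. Erd\H{o}s, Some problems on random walk in space, Proc. Second Berkeley Symp. Math. Statist. Probab. (1951).
\bibitem[KuN]{KuN} T. Kumagai and C. Nakamura, Lamplighter random walks on fractals, J. Theoret. Probab. 31 (2018).
\bibitem[L]{L} J.-F. Le Gall, Propri\'et\'es d'intersection des marches al\'eatoires I, Comm. Math. Phys. 104 (1986).
\bibitem[LP]{LP} R. Lyons and Y. Peres, Probability on Trees and Networks, Cambridge University Press, 2016.
\bibitem[O14]{O14} K. Okamura, On the range of random walk on graphs satisfying a uniform condition, ALEA Lat. Am. J. Probab. Math. Stat. 11 (2014).
\bibitem[O21]{O21} K. Okamura, Some results for range of random walk on graph with spectral dimension two, J. Theoret. Probab. 34 (2021). Numbering refers to arXiv:1903.07990.
\bibitem[O26]{O26} K. Okamura, Asymptotic estimates for multiple point ranges of transient random walks on graphs, arXiv:2606.00648.
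\bibitem[W]{W} W. Woess, Random Walks on Infinite Graphs and Groups, Cambridge University Press, 2000.
\end{thebibliography}

\end{document}
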